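\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathfrak B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\wt}{\widetilde}
\newcommand{\Gel}{\Gamma_{\rm el}}
\DeclareMathOperator{\bir}{Bir}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
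\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Hyper-K\"ahler fourfolds and the Voisin filtration]{Birational automorphisms of hyper-K\"ahler fourfolds and the Voisin filtration on zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $X$ be a projective hyper-K\"ahler fourfold of $K3^{[2]}$-type. We show that a symplectic birational automorphism of $X$ is the identity on zero-cycles, and that an anti-symplectic one acts by $(-1)^i$ on the $i$-th graded piece of Voisin's filtration. There is no restriction on the order of the automorphism or on the Picard number. This extends a theorem of Bolognesi and Laterveer on the covering involution of a double EPW sextic. In the anti-symplectic case, the proof includes the construction of constant cycle surfaces in $X$.
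\end{abstract}

\thanks{\textit{2020 Mathematics Subject Classification:} 14C15, 14C25, 14J42, 14F08}
\keywords{Chow groups, hyper-K\"ahler varieties, Bloch conjecture, Voisin's filtration, constant cycle surfaces, derived equivalences}

\maketitle

\section{Introduction}

Let $X$ be a projective hyper-K\"ahler variety of dimension $2m$. Beauville \cite{Bea} predicts that the Bloch--Beilinson filtration on the Chow ring of $X$ has a canonical splitting. For zero-cycles, Voisin \cite{V2} has proposed to obtain this splitting from the filtration
\[ S_iA^{2m}(X):=\bigl\langle x\in X\ \big\vert\ \dim O_x\ge m-i\bigr\rangle\ ,\]
where $O_x$ is the set of points with the same class as $x$. The piece $\Gr^S_i$ ought to be governed by $H^{2i,0}(X)$. This leads to the following form of Bloch's conjecture (\cite[Conjecture 1.1]{BL}, cf. also \cite{LYZ}):

\begin{conjecture}\label{conj} Let $\phi\in\bir(X)$.

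\noindent
(i) If $\phi$ is symplectic, it acts trivially on $A^{2m}(X)$.

\noindent
(ii) If $\phi$ is anti-symplectic, it preserves $S_\ast$ and acts by $(-1)^i$ on $\Gr^S_iA^{2m}(X)$.
\end{conjecture}

For K3 surfaces this is known, by \cite{V1}, \cite{H3} for finite order and by \cite{LYZ}, \cite{CL} in general. Li--Yu--Zhang \cite{LYZ} also treat those moduli spaces of stable objects on a K3 surface that have Picard number at least $4$. In dimension $4$, there are results for Fano varieties of lines \cite{Fu} and for double EPW quartics \cite{Maz}. Extending \cite{LV}, Bolognesi and Laterveer \cite{BL} prove the equality
\begin{equation}\label{maineq} A^4(X)^-=S_1A^4(X)\cap A^4_{hom}(X)\end{equation}
for the covering involution of any double EPW sextic. They deduce the conjecture for some fourfolds whose birational automorphism group is generated by such involutions.

These results use a projective model of $X$ or a description of $X$ as a moduli space. Our main result needs neither, and settles Conjecture \ref{conj} for the whole deformation type:

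\begin{nonumbering}[= Theorem \ref{main}] Let $X$ be a projective hyper-K\"ahler fourfold of $K3^{[2]}$-type, and let $\phi\in\bir(X)$ be of any order.

\noindent
(i) If $\phi$ is symplectic, then $\phi_\ast=\id$ on $A^4(X)$.

\noindent
(ii) If $\phi$ is anti-symplectic, then $\phi_\ast$ is an involution of $A^4(X)$ and \eqref{maineq} holds. Moreover, $X$ contains a constant cycle surface, and $S_0A^4(X)=\QQ\, o_X$ for a $\phi$-invariant point class $o_X$.
\end{nonumbering}

The constant cycle surface is a necessary part of the statement: if $S_0$ were zero, $\phi$ could not act by $-1$ on $\Gr_1^S$, because it preserves degrees. For a double EPW sextic the fixed locus is such a surface. When $\phi$ has infinite order, one has to be constructed. Subsection \ref{ss:ex} gives an example that is not a moduli space of twisted sheaves on a K3 surface, a double EPW sextic or a Fano variety of lines.

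The proof has two parts. The first adapts Huybrechts' strategy for K3 surfaces \cite{H2}, \cite{H3}, which rests on deforming Fourier--Mukai kernels in non-projective directions \cite{HMS}. We let an arithmetic group act on Chow groups through twisted derived equivalences, and compute the action of its generators with Markman's rank two sheaf \cite{Ma2} and the uniruled divisors of \cite{CMP}. The use of the congruence subgroup property to find generators is due, for K3 surfaces, to \cite{LYZ}. The second part associates an O'Grady tenfold to a general polarized deformation of $X$, and derives from it relations of the shape ``$2x=y+z$'' between points of $X$. These are akin to Voisin's triangle varieties \cite{V3}. Setting $z=\phi(y)$ produces the constant cycle surfaces.

We do not prove the conjecture in higher dimension or for other deformation types (cf. Remark \ref{limits}).

\begin{convention} We work over $\C$, and {\bf Chow groups have rational coefficients}. A {\sl fourfold\/} is a projective hyper-K\"ahler fourfold of $K3^{[2]}$-type, and $\sigma$ is its symplectic form. A correspondence is {\sl decomposable\/} if it is a sum of exterior products; it then acts as zero on $A^\ast_{hom}$. Since $H^1(X)=0$, a codimension $2$ cycle on $Y\times X$ supported over a divisor of $Y$ is decomposable. Intersections and compositions of cycles are taken in the refined sense, so that they have the expected supports.
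\end{convention}

\section{Preliminaries}

\subsection{Lattices and uniruled divisors}
For a fourfold $X$, let $H=H^2(X,\ZZ)$ with its Beauville--Bogomolov form $(\ ,\ )$, and put $q(x)=(x,x)$ and $Q=q/2$. Let $N\subset H$ be the N\'eron--Severi lattice, $\rho$ its rank, and $T=N^\perp$. We refer to \cite{Ma1} for the Torelli theorems and the following facts.

The lattice $H$ is the orthogonal complement of a vector $v$ of square $2$ in an even unimodular lattice, and every isometry of $H$ extends by fixing $v$. A primitive $\delta\in H$ with $(\delta,H)=2\ZZ$ is congruent to $v$ modulo $2$, and $Q(\delta)$ is odd. For $\gamma\in O(H)$, exactly one of $\pm\gamma$ is a monodromy operator; we call it $\gamma^+$. The group $\bir(X)$ acts faithfully on $H$.

Let $\BB\in H_\QQ\otimes H_\QQ\subset H^4(X\times X)$ be the inverse of the form, and $\bb$ its restriction to the diagonal. The Fujiki relation $\int x^4=3q(x)^2$ gives $\int \bb x^2=25q(x)$ and $\int\bb^2=575$. One has $c_2(X)={6\over 5}\bb$.

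We write $H_p=H\otimes\ZZ_p$. For a primitive sublattice $F\subset H_p$ and $x\in H_p$, the surjectivity of $H_p^\vee\to (F^\perp)^\vee$ gives
\begin{equation}\label{unit} x\notin F+pH_p^\vee\ \ \Longrightarrow\ \ (x,F^\perp)=\ZZ_p\ .\end{equation}
Here $pH_p^\vee=pH_p$ for odd $p$, and $2H_2^\vee=2H_2+\ZZ_2\delta$. The same holds after adding a hyperbolic plane to $H$.

Throughout, we abbreviate
\[ P=P(X):=S_1A^4(X)\cap A^4_{hom}(X)\ .\]

\begin{theorem}[Charles--Mongardi--Pacienza \cite{CMP}]\label{cmp} On a fourfold, every ample class has a multiple that is a sum of uniruled prime divisors. For any uniruled prime divisor $D$, the image of $A_0(D)$ in $A^4(X)$ is $S_1A^4(X)$. For any non-zero $\ell\in N$, one has $P=\ell\cdot A^3_{hom}(X)$.
\end{theorem}

\subsection{Limits of graphs}\label{ss:limit}
Let $Y$ be a projective hyper-K\"ahler variety of $K3^{[2]}$- or OG10-type, and $\gamma$ a monodromy operator of $H^2(Y)$ that is a Hodge isometry. Fix once and for all a very general disc through the origin of the Kuranishi space of $Y$. Let $Y_t$ be the family over this disc, and $Y'_t$ the family over its translate by $\gamma$. For very general $t$, the Torelli theorem gives an isomorphism $Y_t\cong Y'_t$ inducing $\gamma$. The graphs sweep out a bimeromorphic correspondence between the total spaces \cite[Section 4]{H1}. We denote its central fiber by $Z_\gamma$. It is an effective cycle on $Y\times Y$, acting on cohomology as a ring automorphism that extends $\gamma$.

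\begin{lemma}\label{limit} (i) One has $Z_\gamma=\Gamma_\psi+\sum Y_i$, where $\psi\in\bir(Y)$ satisfies $\psi_\ast\sigma=\gamma\sigma$, and no $Y_i$ dominates either factor. In particular, $Z_\gamma$ acts as $\psi_\ast$ on zero-cycles.

\noindent
(ii) If $Y$ is a fourfold and $\gamma=\phi_\ast$ for some $\phi\in\bir(Y)$, then $\psi=\phi$.

\noindent
(iii) If $(y,z)$ lies in the support of $Z_\gamma$, then $z=\psi_\ast y$ in $A_0(Y)$.

\noindent
Statements (i) and (ii) hold for any effective cycle with the same action on cohomology as $Z_\gamma$.
\end{lemma}

\begin{proof} (i) is the argument of \cite[Theorem 4.3]{H1}. The cycle has degree one over both factors, and the two dominant components coincide because the action on $\sigma$ is non-zero.

(ii) For $h$ ample, $\phi_\ast h-\psi_\ast h=\sum (Y_i)_\ast h$ is effective. It is orthogonal to $\phi_\ast h+\psi_\ast h$, which pairs positively with every non-zero effective divisor. So $\phi_\ast=\psi_\ast$ on $N$. They also agree on $T$, and hence $\phi=\psi$.

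(iii) The fiber over $y$ is a fiber of a proper modification of a manifold, so it is rationally chain connected. It meets $\Gamma_\psi$.
\end{proof}

\subsection{Lifting isometries to Chow groups}
Let $U=\ZZ\alpha\oplus\ZZ\beta$ be a hyperbolic plane of type $(1,1)$, with $(\alpha,\beta)=-1$. For $x\in H_\QQ$, define an endomorphism of $\wt H=(U\oplus H)_\QQ$ by
\[ e_x(\alpha)=x\ ,\quad e_x(y)=(x,y)\beta\ \ (y\in H)\ ,\quad e_x(\beta)=0\ ,\]
and put $e^x=\exp(e_x)$. Then $H^\ast(X,\QQ)$ is the harmonic part of $\sym^2\wt H$, and cup product with $x$ is the derivation $e_x$ \cite{Ta}. The unit is $\alpha^2/2$, the curve class dual to $x$ is $x\beta$, and the point class is $\beta^2$.

For $B\in H_\QQ$, put $\Lambda(X,B):=e^B(U\oplus H)\subset\wt H$. Let $D(X,B)$ be the derived category of sheaves twisted by a $\mu_n$-gerbe of class $B+\delta/2\in H^2(X,\QQ/\ZZ)$. Twisted complexes have Chern characters in $A^\ast(X)$; we choose signs so that $\ch_1\equiv {\rm rank}\cdot(B+\delta/2)$ modulo $H$. A kernel $\KK$ acts on Chow groups and on cohomology through $v(\KK)=\ch(\KK)\sqrt{\rm td}$.

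The untwisted case is $B=\delta/2$. There, every equivalence acts on cohomology as $\pm\sym^2g$ for a Hodge isometry $g$ \cite{Ta}, and $g$ respects the lattices $\Lambda(X,\delta/2)$ \cite[Section 8]{Be}.

Duality exchanges $D(X,B)$ and $D(X,-B)$. It induces the operator $\DD$ that is $(-1)^i$ in codimension $i$.

\begin{definition} Let $g\colon\Lambda(X,B)\to\Lambda(X',B')$ be a Hodge isometry. A {\em lift\/} of $g$ is an operator $A^\ast(X)\to A^\ast(X')$ of one of the following two kinds, whose action on cohomology is $\sym^2g$:
\begin{itemize}
\item $v(\KK)_\ast$, for the kernel $\KK$ of an equivalence $D(X,B)\cong D(X',B')$;
\item $v(\KK)_\ast\circ\DD$, for the kernel $\KK$ of an equivalence $D(X,-B)\cong D(X',B')$.
\end{itemize}
\end{definition}

Lifts can be composed and inverted, and $g$ and $-g$ have the same lifts. The operator $\DD$ lifts $-1_U\oplus 1$. For $\ell\in N_\QQ$, multiplication by $\exp(\ell)$ lifts $e^\ell$; it comes from a twisted line bundle.

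\begin{lemma}\label{semireg} Let $\KK$ be the kernel of an equivalence $D(X,B)\cong D(X',B')$. Consider a deformation of $X\times X'$ over a smooth base along which the class of $v(\KK)$ remains Hodge. Then $\KK$ extends compatibly to all infinitesimal neighborhoods. If the family is algebraic and projective, the equivalence extends over an \'etale neighborhood.
\end{lemma}

\begin{proof} A twisted perfect complex is semiregular if the natural map from its $\Ext^2$ to Hochschild homology $HH_{-2}$ is injective. Suppose that such a complex has no negative self-extensions and that its Chern character remains Hodge. The semiregularity theorem states that it extends over Artin rings \cite[Corollary 2.25 and Remark 2.26]{Pr}, and \'etale locally in projective families \cite[Theorem 1.1 and Section 4]{Pe}.

Here $\Ext^\ast(\KK,\KK)$ is the Hochschild cohomology $HH^\ast$ of $D(X,B)$, and the semiregularity map is identified with the action of $HH^2$ on $HH_\ast$. This action is faithful, because the category is Calabi--Yau. Finally, being an equivalence is an open condition.
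\end{proof}

We call $X$ {\em generic\/} if $\rho\le 18$ and its period is very general in the period domain of $T$. There are only countably many rational isometries, so we may arrange that this property depends only on the Hodge isometry class of $T_\QQ$.

\begin{proposition}\label{exist} If $X$ is generic, every Hodge isometry $g\colon\Lambda(X,B)\to\Lambda(X',B')$ has a lift.
\end{proposition}

\begin{proof} Use $g$ to identify both lattices with one lattice $\Lambda$. It contains the two vectors $\beta,\beta'$, and its transcendental part $\Lambda_{tr}$ has rank at least $5$. Moving the period in $\Lambda_{tr}\otimes\C$ deforms $X$ and $X'$ together. By the Torelli and Baily--Borel theorems, we get projective families over an irreducible base, on which the gerbes and $g$ are flat. Only countably many such families are needed. By Lemma \ref{semireg}, it suffices to find a lift at one point of the base.

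Consider the finite set consisting of $2$ and the primes $p$ for which $\beta$ or $\beta'$ lies in $\Lambda_{tr}+p\Lambda$. By weak approximation on the Grassmannian, there are fibers $X_0,X_0'$ at which the transcendental part $T_0\subset\Lambda_{tr}$ has rank $2$, and meets the span of $\beta,\beta',e^B\delta$ trivially modulo each of these primes. By \eqref{unit}, both $\beta$ and $\beta'$ have divisibility one in $T_0^\perp$. This means that $B$ and $B'$ are algebraic modulo integral classes, so $X_0$ and $X'_0$ have transcendental lattice $T_0$.

Moreover $\delta\notin T_0+2H$, so $v$ has divisibility one in the orthogonal complement of $T_0$ in the unimodular lattice. That complement contains two hyperbolic planes. By Eichler's criterion, $v$ lies in a hyperbolic plane of it. Hence $X_0$, and likewise $X_0'$, is birational to $S^{[2]}$, where $S$ is the K3 surface with transcendental lattice $T_0$ \cite[Proposition 5]{Ad2}. Both Brauer classes now vanish, and both categories are equivalent to $D^b(S^{[2]})$ by \cite{MSYZ}.

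The surface $S$ is elliptic with a section. For such $S$, Beckmann shows that every orientation-preserving Hodge isometry of $\Lambda(S^{[2]},\delta/2)$ comes from an autoequivalence \cite[Section 9]{Be}. Composing with $\DD$ gives the other isometries.
\end{proof}

\subsection{Lifts that preserve the point class}

\begin{lemma}\label{subvar} Let $Y$ be a very general (non-projective) manifold of $K3^{[2]}$-type. A proper irreducible subvariety of $Y\times Y$ is a point, a fiber of a projection, or the diagonal.
\end{lemma}

\begin{proof} The proper subvarieties of $Y$ are finite \cite{Ve}. So a subvariety that is neither a point nor a fiber is generically finite over both factors. As $Y$ is simply connected and has no divisors, it is the graph of a bimeromorphic map. This map acts trivially on $H^2(Y)$, and so it is the identity.
\end{proof}

\begin{proposition}\label{rigid} Let $X$ be any fourfold.

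\noindent
(i) Let $\gamma\in O(H)$ be a Hodge isometry, and $\ell\in N_\QQ$. Suppose that $g=e^\ell(1_U\oplus\gamma)$ maps $\Lambda(X,B)$ to $\Lambda(X,B')$. Then every lift of $g$ agrees with $Z_{\gamma^+}$ on $A^4_{hom}(X)$.

\noindent
(ii) Every lift of the identity is of the first kind. It is given by a cycle $\Delta_\ast(1+c)+R$, with $c\in A^{\ge 2}(X)$ and $R$ decomposable.
\end{proposition}

\begin{proof} Both $\exp(\ell)$ and $\DD$ fix zero-cycles. So we may consider an equivalence whose kernel $\KK$ induces $1_U\oplus\epsilon\gamma$, where $\gamma=\gamma^+$ and $\epsilon=\pm1$.

Take $h\in N$ primitive and $r$ a large prime. Tensoring $\KK$ with a twisted line bundle replaces $(B,B')$ by $(B+h/r,B'+\epsilon\gamma h/r)$. It changes neither the class of $v(\KK)$ in cohomology, nor the ranks of the sheaves $\mathcal H^i(\KK)$. We arrange in this way that the order of $B+\delta/2$ in $H_\QQ/H$ exceeds all these ranks.

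The class of $v(\KK)$ remains Hodge on the family $X_t\times X'_t$ of Subsection \ref{ss:limit}. By Lemma \ref{semireg}, $\KK$ extends to a twisted perfect complex on the formal completion at $t=0$. Let $\mathcal G^i$ be its cohomology sheaves modulo $t$-torsion. The derived restriction of a $t$-torsion sheaf has class zero, so
\[ [\KK]=\sum(-1)^i[\mathcal G^i/t\mathcal G^i]\ .\]
The sheaf $\mathcal G^i/t\mathcal G^i$ is a subquotient of $\mathcal H^i(\KK)$; let $r_i$ be its rank. Its determinant extends formally along a very general disc, so its $\ch_1$ vanishes. Thus $r_i(B+\delta/2)\in H$, which forces $r_i=0$.

The annihilator of $\mathcal G^i$ therefore defines a proper closed formal subscheme, flat over $\C[[t]]$. This is a formal section of the relative Douady space. So the germ of the Douady space at the central fiber of this subscheme has a component dominating the disc. The central fiber is then a flat limit of proper subspaces of very general fibers $X_t\times X'_t$. By Lemma \ref{subvar}, $v(\KK)$ is represented by a cycle supported on
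\[ \vert Z_\gamma\vert\ \cup\ (F\times X)\ \cup\ (X\times F)\ ,\]
with $F$ finite. The same then holds for the original kernel.

Let $a$ be the coefficient of $\Gamma_\psi\subset \vert Z_\gamma\vert$ in this cycle. Its action on $A^4_{hom}(X)$ is $a\psi_\ast$. Comparing the actions on $\sigma^2$ gives $a=1$, and comparing those on $\sigma$ then gives $\epsilon=1$. This proves (i) and the first claim of (ii). For the identity, $Z_\gamma=\Delta$. The divisor part of $c$ annihilates $\sigma$, and so it is zero.
\end{proof}

\subsection{Markman's sheaf and O'Grady's tenfold}
Let $\tau$ be the isometry of $U\oplus H$ that fixes $H$ and exchanges $\alpha$ and $-\beta$. Subscripts $1,2$ denote pullbacks from the factors of a product.

\begin{proposition}\label{og} Let $S$ be a projective K3 surface of Picard number one, and $X$ a sufficiently small projective deformation of $X_0=S^{[2]}$.

\noindent
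(i) There is a twisted sheaf $E$ on $X\times X$, locally free of rank $2$ off the diagonal and with $\ch_1(E)=0$, that defines an autoequivalence of $D(X,0)$ lifting $\tau$. The cycle $\kappa:=\ch_2(E)$ has class $-\BB-{1\over 10}(\bb_1+\bb_2)$.

\noindent
(ii) There is a projective variety $\wt M$ of OG10-type with a prime divisor $\Sigma$, such that $H^2(\wt M,\QQ)=H_\QQ\oplus^\perp\QQ\Sigma$ and $q(\Sigma)=-6$. There is a morphism $\pi\colon\Sigma\to X^{(2)}$, and $x\in H$ restricts to $\pi^\ast(x_1+x_2)$ on $\Sigma$. The preimage $\Omega$ of the diagonal is a bundle of quadric threefolds over $X$, and $-\Sigma$ is ample on its fibers.

\noindent
(iii) There is a cycle $\Theta\in A^2(\wt M\times X)$ such that $\Theta_\ast(m)=\kappa_\ast(y)+\kappa_\ast(z)$ whenever $m\in\Sigma$ and $\pi(m)=y+z$.
\end{proposition}

\begin{proof} We start with $X_0$. Let $M_k$ be the moduli space of semistable sheaves on $S$ with Mukai vector $kv$, where $v=(1,0,-1)$. Thus $M_1=X_0$ parametrizes ideal sheaves $I_x$.

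Let $E$ be the sheaf with fibers $\Ext^1(I_y,I_x)$, twisted by the inverse square root of its determinant, which has class $\pm(\delta_1-\delta_2)$. It is reflexive, and locally free of rank $2$ off the diagonal, and its Chern character is invariant under $\mathfrak{so}(H)$ \cite{Ma2}. It defines an equivalence \cite{Ad1}. Up to sign, the induced isometry fixes $H$. As the rank is $2$, it exchanges $\alpha$ and $\eta\beta$, with $\eta=\pm1$. The codimension $2$ part of $v(E)$ then has class $\eta\BB$, so $[\kappa]=\eta\BB-{1\over10}(\bb_1+\bb_2)$. On the diagonal $\kappa$ restricts to $\ch_2(T_{X_0})=-{6\over5}\bb$, whence $\eta=-1$.

Let $\wt M$ be the blow-up of $M_2$ along its singular locus $X_0^{(2)}$. Statement (ii) is contained in \cite{OG}, \cite{LS}, \cite{Ra}. Off the diagonal, the pullback of $\Sigma$ to $X_0\times X_0$ is $\PP(E)$.

The normalization of the singular locus of $M_3$ is $M_2\times X_0$. At $F\oplus I_x$, with $F$ stable, the normal cone is the cone of traceless endomorphisms of rank at most one of the $4$-dimensional space $\mathcal V=\Ext^1(F,I_x)$ \cite{KLS}. Its projectivization is a flag variety, whose two projections are $\PP(\mathcal V)$ and its dual. So $M_3$ determines a $\PP^3$-bundle $\PP(\mathcal V)$ over $M_2^{reg}\times X_0$.

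For $y\ne z$, the Kuranishi space of $I_y\oplus I_z$ is the product of a smooth germ with
\[ \bigl\{(a,b)\in\Ext^1(I_y,I_z)\times\Ext^1(I_z,I_y)\ \big\vert\ \langle a,b\rangle=0\bigr\}\]
\cite{OG}. The plane $b=a\wedge(-)$ gives an orbifold chart for the transversal $A_1$-singularity of $M_2$. Its covering involution is induced by the automorphism $(1,-1)$ of $I_y\oplus I_z$. Hence $\PP(\mathcal V)$ extends over these charts wherever $x\ne y,z$, and the extension is unique because the missing locus has codimension $2$. Over the triples $(y,z,x)$ of distinct points, the involution splits $\mathcal V$ as $\mathcal V'\oplus \mathcal V''$, with $\mathcal V'=p_{13}^\ast E$ and $\mathcal V''=p_{23}^\ast E$ up to twists by line bundles.

We now deform. The locally trivial deformations of $M_3$ are unobstructed and satisfy the local Torelli theorem \cite{BaL}, and $H^2(M_3)=v^\perp=H$ \cite{PR}. Singular loci, normalizations and blow-ups deform with $M_3$. The resulting deformations of $M_2\times X_0$ and $X_0^{(2)}$ remain a product and a symmetric square, by the K\"unneth formula and the vanishing of $H^1(\mathcal O)$. Comparing periods shows that all copies of $X_0$ deform to one and the same $X$, and that every small deformation $X$ occurs. When $X$ is projective, so are all these varieties, by the projectivity criterion \cite{BaL}. This proves (ii).

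By local triviality, the bundle $\PP(\mathcal V)$, its extension and its splitting persist. Near every point of $X_0^3$, including those on the diagonals, the family $\PP(\mathcal V')$ is isomorphic to the constant family. Hence $\mathcal V'$ extends reflexively to a flat family of twisted sheaves on the varieties $X^3$. Let $E$ be its restriction to $X\times\{z\}\times X$, for a holomorphically varying point $z$. Then $\mathcal V'$ and $p_{13}^\ast E$ are deformations of the same sheaf, whose $\Ext^1$ is $HH^1(X_0)=0$. So they are isomorphic, and symmetrically $\mathcal V''\cong p_{23}^\ast E$. In particular $E$ is locally free off the diagonal. The rest of (i) follows by openness.

Finally, consider ${1\over8}\ch_2(\mathcal End\,\mathcal V)$. The variety $\wt M\setminus\Omega$ is the coarse space of a blow-up of the orbifold above. Pulling back and taking the closure gives a cycle $\Theta$ on $\wt M\times X$. The splitting of $\mathcal V$ gives (iii) for $y\ne z$. A correspondence that kills the points of a dense open subset of a smooth projective variety kills all points. Applying this on a resolution of $\Sigma\times_{X^{(2)}}X^2$ gives (iii) in general.
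\end{proof}

\subsection{A quadratic relation}
Let $X$ be generic. We fix a lift $\FF$ of $\tau\in O(\Lambda(X,0))$.

\begin{proposition}\label{quad} The lift $\FF$ is of the first kind. Let $\FF_i$ be its component of codimension $i$, and put $L:=\FF_2$. Then $[L]=-\BB$, and there are $b,b'\in A^2(X)$ such that, modulo decomposable cycles,
\[ \FF_4={5\over6}\Delta+{1\over12}L^2+L\cdot(b_1+b'_2)\ \ \ \hbox{in}\ A^4(X\times X)\ .\]
\end{proposition}

\begin{proof} Choose a primitive ample class $h$. The moduli space of polarized deformations of $(X,h)$ is irreducible, and it contains the Hilbert square of a K3 surface of Picard number one \cite{DM}. By Lemma \ref{semireg}, $\FF$ extends over an \'etale neighborhood of $(X,h)$. By specialization, we may replace $X$ by a very general polarized deformation, which we choose as in Proposition \ref{og}.

There, $\FF$ and $v(E)$ both lift $\tau$. By Proposition \ref{rigid}(ii), $\FF$ is of the first kind and equals $v(E)\cdot p_1^\ast(1+c)$ up to decomposable cycles. Thus $L-\kappa$ is decomposable. It has no component in $H^2\otimes H^2$, so it is a sum of pullbacks from the two factors.

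As $E$ is a rank $2$ bundle off the diagonal, $\ch_4(E)-\kappa^2/12$ is a multiple of $\Delta$. This gives the relation, with some coefficient in front of $\Delta$. On $\sigma^2$, the cycle $\FF_4$ acts as $1$ and $L^2$ acts as $2$. So the coefficient is $5/6$.
\end{proof}

Lifts of $\BB$ to the Chow ring were introduced by Shen and Vial \cite{SV}. We write $L_x=L_\ast(x)\in A^2(X)$ for $x\in X$.

\subsection{A linear relation}
For $h\in N$, define the cohomology classes
\[ \lambda_h=h^2-{q(h)\over25}\bb\ ,\qquad \Psi_h=5\xi^4+10\xi^2u+u^2+{16\over9}q(h)^2\Delta\ ,\]
where $\xi=h_1+h_2$ and $u=-{2\over3}q(h)\bigl(\BB+{1\over10}(\bb_1+\bb_2)\bigr)$.

\begin{proposition}\label{linear} Let $X$ be generic, and let $h$ be an ample class such that $q(h)/6$ is not a square in $\QQ$.

\noindent
(i) One has $L_\ast A^4_{hom}(X)=L_\ast P$.

\noindent
(ii) The class $\lambda_h\times\Psi_h$ is a linear combination of classes of $6$-dimensional subvarieties of
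\[ \mathcal T:=\bigl\{(x,y,z)\in X^3\ \big\vert\ 2L_x=L_y+L_z\bigr\}\ .\]
\end{proposition}

\begin{proof} For (i), it is enough to find a $6$-cycle supported on $\mathcal T$ that has non-zero intersection number with $h\times pt\times h$. Indeed, $\mathcal T$ then meets $D\times\{y\}\times D$ for every $y$, where $D$ is an ample uniruled divisor as in Theorem \ref{cmp}. So $L_y=2L_x-L_z$ with $x,z\in S_1A^4(X)$.

The existence of such a cycle and statement (ii) are both stable under specialization. As in the previous proof, we may assume that $X$ has Picard number one and is as in Proposition \ref{og}.

The N\'eron--Severi space $\langle h,\Sigma\rangle$ of $\wt M$ is anisotropic. By Pell's equation, $\wt M$ has a monodromy operator $w$ that fixes the transcendental lattice and satisfies
\[ w\,\omega_\pm=\lambda^{\pm1}\omega_\pm\ ,\qquad\hbox{where}\ \ \omega_\pm=h\pm t\Sigma\ ,\quad 6t^2=q(h)\ ,\quad\lambda>1\ .\]
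Let $\psi\in\bir(\wt M)$ be the map attached to $Z_w$. It permutes the prime divisors of negative square, of which there are one or two. So $\psi^2$ acts trivially on $H^2(\wt M)$, and $\psi$ has finite order. By Lemma \ref{limit}(iii), some iterate $Z$ of $Z_w$ is supported on pairs of rationally equivalent points. We replace $w$ by the corresponding power.

Pull back $Z^{\circ n}$ to the product of $\Omega$ with a resolution of $\Sigma\times_{X^{(2)}}X^2$, and push forward to $X\times X^2$. This gives a $6$-cycle $R_n$. By Proposition \ref{og}(iii), it is supported on $\mathcal T$. In cohomology, $R_n=s\circ w^n\circ i$, where
\[ i\colon H^\ast(X)\to H^{\ast+6}(\wt M)\ ,\qquad s\colon H^\ast(\wt M)\to H^{\ast-2}(X^2)\]
are induced by $\Omega$ and $\Sigma$.

The eigenvalues of $w$ on $H^k(\wt M)$ have absolute values $\lambda^{(p-q)/2}$, with multiplicities $h^{p,q}$ for $p+q=k$. Indeed, as in \cite{BKLV}, $w$ is the product of two commuting operators: one comes from Verbitsky's action of $\Spin(H^2)$ and is conjugate to an element of the Hodge torus, and the other is unitary. So for $k\le5$, the dominant eigenvalue $\lambda^k$ on $H^{2k}$ is simple, with eigenvector $\omega_+^k$. Up to non-zero constants, it follows that
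\begin{equation}\label{limitsR} \lambda^{-4n}(R_n)_\ast h\ \longrightarrow\ \Bigl(\int_X h\sigma\bar\sigma\cdot{}^ti(\omega_-^4)\Bigr)\,s(\omega_+^4)\ ,\qquad
\lambda^{-5n}[R_n]\ \longrightarrow\ {}^ti(\omega_-^5)\times s(\omega_+^5)\ .\end{equation}

We compute these classes on $X_0$, by parallel transport. One has ${}^ti(\Sigma^3)\ne0$. The classes ${}^ti(\Sigma^k)$ remain Hodge on all deformations of $X$, so ${}^ti(\Sigma^4)=0$ and ${}^ti(\Sigma^5)\in\QQ\bb$. Thus ${}^ti(\omega_-^4)$ is a non-zero multiple of $h$, and ${}^ti(\omega_-^5)$ is a non-zero multiple of $h^2$ modulo $\bb$. The sixth power of an isotropic class on $\wt M$ vanishes, and so $\sigma\omega_\pm^5=0$. This forces ${}^ti(\omega_-^5)$ to be proportional to $\lambda_h$.

On $\PP(E)$, the class $\Sigma$ is the relative canonical class $-2\zeta$, where $\zeta$ has degree one on fibers and $\zeta^2=\kappa$. As $4t^2[\kappa]=u$, we find
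\[ s(\omega_+^4)=-8t(\xi^3+\xi u)\ ,\qquad s(\omega_+^5)=-2t\bigl(5\xi^4+10\xi^2u+u^2+a\,q(h)^2\Delta\bigr)\]
for some $a$. The intersection number of $\xi^3+\xi u$ with $pt\times h$ is ${4\over3}q(h)^2$, which proves (i).

The last bracket, divided by $q(h)^2$, acts on $1$ by $15-{50\over3}+{23\over9}+a={8\over9}+a$, and on $\sigma$ by $-{20\over3}+{20\over9}+a=-{40\over9}+a$. It is annihilated by $\sigma_1+\sigma_2$, so these two numbers are opposite. Hence $a=16/9$, and (ii) follows from \eqref{limitsR}.
\end{proof}

\subsection{Generators for an orthogonal group}
Put $V=(U\oplus N)_\QQ$, and let $\Gamma$ be the group of isometries of $U\oplus H$ that fix $T$ pointwise. Put $f_\ell=\tau e_\ell\tau$ and $f^\ell=\exp(f_\ell)$. Let $\Gel\subset\Gamma$ be generated by the $e^\ell$ and $f^\ell$, for $\ell\in N$; it is normalized by $O(U)$. When $Q(\ell)\ne0$, the spin group of $U\oplus\ZZ\ell$ is identified over $\QQ$ with $SL_2$, in such a way that
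\begin{equation}\label{sl2} e^{a\ell}=\begin{pmatrix}1&a\\0&1\end{pmatrix}\ ,\qquad f^{a\ell}=\begin{pmatrix}1&0\\-aQ(\ell)&1\end{pmatrix}\ .\end{equation}
We say that $N$ is {\em large\/} if $\rho\ge3$, or if $\rho=2$ and $N$ is anisotropic.

\begin{lemma}\label{small} Suppose that $N$ is not large, and that $\gamma\ne\id$ is an isometry of $H$ fixing $T$ pointwise. Then $1_U\oplus\gamma\in\Gel\cdot O(U)$, and $N$ contains a class with $\vert Q(\ell)\vert\in\{1,2\}$. If $\rho=1$, then $N=\langle2\rangle$.
\end{lemma}

\begin{proof} Either $\gamma$ is a reflection, or $\rho=2$ and $\gamma\vert_N=-1$. If $\gamma$ is the reflection in a primitive class $\ell$, then $Q(\ell)$ divides $(\ell,H)$, so $Q(\ell)=\pm1$. By \eqref{sl2}, $\Gel$ contains the Weyl element of $SL_2$, which equals $\gamma$ modulo $O(U)$.

In the second case, $N$ is $2$-elementary, being an eigenlattice of an involution of a unimodular lattice. So it is $U$, $\langle2\rangle\oplus\langle-2\rangle$ or $U(2)$. For the first two, $\gamma$ is a product of two reflections as above. For $U(2)$ with its standard basis $\ell,\ell'$, the element $(e^\ell f^{\ell'})^2$ is $-1$ on $V$.
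\end{proof}

\begin{theorem}\label{arith} Let $N$ be large.

\noindent
(i) The group $\Gel$ has finite index in $\Gamma$.

\noindent
(ii) Every arithmetic subgroup of $\Spin(V)(\QQ)$ is a congruence subgroup.

\noindent
(iii) Every finite-dimensional $\QQ$-linear representation of such a subgroup agrees, on a subgroup of finite index, with an algebraic representation of $\Spin(V)$.
\end{theorem}

\begin{proof} The group $\Spin(V)$ is almost simple and isotropic over $\QQ$, and it has real rank $2$. For $\rho=2$ it is $SL_2$ over a real quadratic field. Statement (i) goes back to Vaserstein, Raghunathan and Venkataramana; it is a case of the main theorem of \cite{BM}. Statement (ii) is due to Serre \cite{Se} for $\rho=2$, and to Kneser, Raghunathan and Prasad--Raghunathan otherwise; cf. \cite{PRa}. Statement (iii) is superrigidity \cite[Chapter VIII]{Mar}.
\end{proof}

Let $m$ be the greatest common divisor of the values of $Q$ on $N$. When $N$ is anisotropic of rank $2$, let $d_N$ be the discriminant of the real quadratic field over which it becomes isotropic.

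\begin{proposition}\label{gen} Let $N$ be large, and if $\rho=2$ assume $d_N\nmid m$. Then $\Gamma$ is generated by $\Gel$ and the groups $O(U')$, where $U'$ runs through the unimodular hyperbolic planes in $U\oplus N$.
\end{proposition}

\begin{proof} We first show that the $p$-adic analogue $\Gamma_p$ of $\Gamma$ is generated by $O(U_p)$ and the $e^\ell$, for $\ell\in N_p$. Choose a complete flag of primitive sublattices from $T_p$ to $H_p$. Let $F\subset F\oplus\ZZ_px$ be one of its steps, and let $g\in\Gamma_p$ fix $F$. Assume that $(x,F^\perp)=\ZZ_p$, where $F^\perp$ is taken in $H_p$. Write
\[ gx=r\alpha+(x+a)+s\beta\ ,\qquad a\in F^\perp\ .\]
This vector pairs onto $\ZZ_p$ with $U_p\oplus F^\perp$. After applying some $e^b$ with $b\in F^\perp$, one of $r,s$ is a unit. Using $O(U_p)$, we reach $r=1$. Applying $e^{-a}$ (for the new $a$) gives $\alpha+x$, since $Q(gx)=Q(x)$. The same procedure moves $x$ to $\alpha+x$. So, modulo our generators, $g$ fixes $F\oplus\ZZ_px$.

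By \eqref{unit}, the assumption holds at every step, unless $p=2$ and $\delta\notin T_2+2H_2$. In that case we choose the flag so that $\delta$ appears modulo $2$ only at the last step. We are then left with an isometry of $U_2\oplus\ZZ_2a$, where $Q(a)$ is a unit. The special orthogonal group of this lattice is $PGL_2(\ZZ_2)$, which is generated by elementary and diagonal matrices. This proves the local statement.

It follows that the spinor norms of elements of $\Gamma$ are units at all primes, and so equal $\pm1$. The four elements of $O(U)$ realize all pairs of determinant and spinor norm. Let $K\subset\Gamma$ be the subgroup in the statement. It is now enough to compare the preimages $\wt K\subset\wt\Gamma$ in $\Spin(V)(\QQ)$. By Theorem \ref{arith}(i),(ii), it is enough to show that $\wt K$ is dense in $\prod_p\wt\Gamma_p$.

The closure of $\wt K$ contains the subgroup $G_p\subset\wt\Gamma_p$ generated by the $e^\ell,f^\ell$, for $\ell\in N_p$. In the Clifford algebra, put
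\[ \theta(u)=-(u\alpha+u^{-1}\beta)(\alpha+\beta)\ .\]
The local statement gives $\wt\Gamma_p=G_p\cdot \theta(\ZZ_p^\times)$. Under \eqref{sl2}, $\theta(u)$ is the diagonal matrix with entries $u^{\pm1}$. So it lies in $G_p$ if $u\equiv1$ modulo $m\ZZ_p$. It remains to realize each class $u\in(\ZZ/m)^\times$ by an element of $\wt K$.

Choose an odd prime $r\equiv u$ modulo $m$ such that $N/rN$ is non-degenerate and isotropic. For $\rho\ge3$ almost every prime in this class will do. For $\rho=2$ we need a split prime, and one exists because $d_N\nmid m$. Choose $\ell\in N$ with $Q(\ell)=rs$ and $r\nmid s$; then $m\mid s$. Choose integers with $ar+bs=1$. The vectors
\[ \alpha'=r\alpha+\ell+s\beta\ ,\qquad \beta'=b\alpha+a\beta-ab\,\alpha'\]
are isotropic with $(\alpha',\beta')=-1$. The $\alpha$-coefficient of $\alpha'+\beta'$ is $r'=r+sb^2\equiv u$ modulo $m$. For $p\mid m$, the vector $\alpha'+\beta'$ is therefore the image of $r'\alpha+r'^{-1}\beta$ under some $e^x$ with $x\in N_p$. So the element $-(\alpha'+\beta')(\alpha+\beta)$ of $\wt K$ lies in $G_p\cdot \theta(r')$ for all $p\mid m$.
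\end{proof}

\section{Main result}

This section is devoted to the proof of the following:

\begin{theorem}\label{main} Let $X$ be a projective hyper-K\"ahler fourfold of $K3^{[2]}$-type, and $\phi\in\bir(X)$.

\noindent
(i) If $\phi$ is symplectic, then $\phi_\ast=\id$ on $A^4(X)$.

\noindent
(ii) If $\phi$ is anti-symplectic, then $\phi_\ast$ is an involution of $A^4(X)$, and
\[ A^4(X)^-=S_1A^4(X)\cap A^4_{hom}(X)\ .\]
Moreover, $X$ contains a constant cycle surface, and $S_0A^4(X)=\QQ\,o_X$ for a $\phi$-invariant point class $o_X$.
\end{theorem}

We first determine the action on $P$.

\begin{proposition}\label{onP} Let $X$ be generic, and let $\gamma\in O(H)$ fix $T$ pointwise. Then $Z_{\gamma^+}$ acts on $P$ as $\pm\id$.
\end{proposition}

\begin{proof} We may assume $\gamma\ne\id$. Let $W(X,B)\subset A^\ast_{hom}(X)$ be the subspace fixed by all lifts of the identity of $\Lambda(X,B)$. By Proposition \ref{rigid}(ii), it contains $A^3_{hom}(X)\oplus A^4_{hom}(X)$. A lift of an isometry $g$ maps $W(X,B)$ onto $W(X',B')$, and this map depends only on $g$. By Proposition \ref{exist}, the group $\Gamma$ therefore acts on $W:=W(X,0)$. By Proposition \ref{rigid}(i), we have to show that $1_U\oplus\gamma$ acts on $P$ as $\pm\id$.

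On $W$, the operator $\FF$ is an involution commuting with $\DD$. Hence
\begin{equation}\label{parity} \FF r=(\FF_4)_\ast r\quad(r\in A^3_{hom}(X))\ ,\qquad \FF z=L_\ast z+(\FF_4)_\ast z\quad(z\in A^4_{hom}(X))\ .\end{equation}

\smallskip\noindent
{\em Step 1: rulings.} Let $D\subset X$ be a uniruled prime divisor. Choose a smooth projective threefold $\wt D$ with a generically finite morphism $j\colon \wt D\to D$, and a morphism $p\colon\wt D\to Y$ to a smooth surface that is a trivial $\PP^1$-bundle over an open set. Let $d\in N_\QQ$ be dual to the image of a fiber. The form $j^\ast\sigma$ comes from $Y$. Computing $\int_D x\sigma\bar\sigma$ for $x\in N$ shows that $d$ is a positive multiple of $[D]$.

Put $\RR=j_\ast p^\ast A^2_{hom}(Y)\subset A^3_{hom}(X)$. Replacing each fiber by one of its points gives a map $z\colon\RR\to P$. It is well defined because
\[ \ell\cdot r=(\ell,d)\,z(r)\qquad(\ell\in N,\ r\in\RR)\ ,\]
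and it is surjective by Theorem \ref{cmp}. For a rational curve of the family passing through $x$, the pullback of $L$ to $\PP^1\times X$ is $1\times L_x-pt\times d$. So Proposition \ref{quad} and \eqref{parity} give
\[ \FF r={1\over6}\bigl(5r+\nu(r)\bigr)\ ,\qquad \nu(r):=-d\cdot L_\ast z(r)\ .\]

By the projective bundle formula and localization, the pullback of $L$ to $X\times\wt D$ comes from $X\times Y$, up to a decomposable cycle. Hence $d\cdot L_\ast z\in\RR$ for every $z\in A^4_{hom}(X)$, and $\nu$ is an endomorphism of $\RR$. Since $\FF^2=\id$, we get $(\nu-1)(\nu+11)=0$. In particular $\nu$ is injective, and so $z\colon\RR\to P$ is an isomorphism. Let $\mu$ be the endomorphism of $P$ corresponding to $\nu$. For $\ell'=d$ and all $\ell\in N$, $z\in P$, we have
\begin{equation}\label{mu} -\ell\ell'\cdot L_\ast z=(\ell,\ell')\,\mu z\ ,\qquad \FF(\ell'\cdot L_\ast z)=\ell'\cdot L_\ast\Bigl({5+\mu\over6}z\Bigr)\ .\end{equation}

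The first equality shows that two uniruled prime divisors with $(D,D')\ne0$ give the same $\mu$. Distinct prime divisors that meet have $(D,D')>0$, and ample divisors are connected. So $\mu$ does not depend on $D$. The classes $d$ span $N_\QQ$, and therefore \eqref{mu} holds for all $\ell'$.

\smallskip\noindent
{\em Step 2: the eigenvalue $-11$ does not occur.} Let $z\ne0$ be an eigenvector of $\mu$, with eigenvalue $c\in\{1,-11\}$. Define $\iota_z\colon V\to W$ by
\[ \alpha\mapsto-\FF z\ ,\qquad \ell\mapsto-\ell\cdot L_\ast z\ ,\qquad \beta\mapsto cz\ .\]
By \eqref{mu}, this map commutes with all $e_\ell$. It is non-zero on $\beta$, and hence injective. Its image is stable under $\FF$, which acts by $\alpha\mapsto-\beta/c$, $\beta\mapsto-c\alpha$ and $\ell\mapsto{5+c\over6}\ell$.

Suppose $c=-11$. We obtain a representation of $\Gel$ on $V$, in which $e^\ell$ acts as $e^\ell$ and $f^\ell$ acts as $f^{11\ell}$. If $N$ is large, Theorem \ref{arith}(i),(iii) gives a Lie algebra homomorphism with $e_\ell\mapsto e_\ell$ and $f_\ell\mapsto11f_\ell$. This is impossible, since $[[e_\ell,f_\ell],e_\ell]=-q(\ell)e_\ell$. If $N$ is not large, take $\ell$ as in Lemma \ref{small}. By \eqref{sl2}, one of the elements $e^\ell f^{\pm\ell}$ has trace $2-\vert Q(\ell)\vert$, and so has finite order. Its image has trace $2-11\vert Q(\ell)\vert$, and so has infinite order. This is again impossible.

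Thus $\mu=\id$. The maps $\iota_z$ combine into an embedding $V\otimes P\subset W$, with $\beta\otimes P=P$. Each $g\in\Gel\cdot O(U)$ acts on this subspace as $\pm g\otimes\id$, with the sign $+$ if $g\in\Gel$. By Lemma \ref{small}, this finishes the proof when $N$ is not large.

\smallskip\noindent
{\em Step 3: other hyperbolic planes.} From now on $N$ is large. Let $V'\subset W$ be a subspace that is isomorphic to $V$ as a representation of some subgroup of finite index in $\Gel$. For $\ell$ ample and sufficiently divisible, $V'$ is generated by a vector in
\[ (e^\ell-1)^2V'\ \subset\ \ell^2\cdot A^2_{hom}(X)\ \subset\ P\ .\]
So $V'\subset V\otimes P$. By Theorem \ref{arith}(i), this characterizes $V\otimes P$ in terms of the $\Gamma$-module $W$ alone. In particular $\Gamma$ preserves $V\otimes P$. By Schur's lemma, $g\in\Gamma$ acts as $g\otimes\varepsilon(g)$, for a homomorphism $\varepsilon\colon\Gamma\to GL(P)$.

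Let $U'\subset U\oplus N$ be a unimodular hyperbolic plane. Its orthogonal complement in $U\oplus H$ is the second cohomology of a generic fourfold $X'$, by surjectivity of the period map. The isometry $\Lambda(X,0)\cong\Lambda(X',0)$ has a lift. This identifies the two spaces $W$ equivariantly, and hence identifies $V\otimes P(X)$ with $V\otimes P(X')$. Step 2 for $X'$ shows that $\varepsilon(O(U'))\subset\{\pm\id\}$. By Proposition \ref{gen}, the proof is complete unless $\rho=2$ and $d_N\mid m$.

\smallskip\noindent
{\em Step 4: the remaining case.} We argue by induction on the discriminant of $N$. There are a prime $p$ and a class $\ell\in N\setminus pN$ with $p^2\mid Q(\ell)$ and $(\ell,N)\subset p\ZZ$. If $d_N=8$, take $p=2$ and any primitive $\ell$. Otherwise take an odd prime $p\mid d_N$ and diagonalize $N_p$. The two coefficients have positive valuations with odd sum, so one of them is divisible by $p^2$.

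The vector $\beta'=p\,e^{\ell/p}(\alpha)$ is primitive and isotropic in $\Lambda(X,0)$. Its divisibility in this lattice is one, since vectors of divisibility two have odd $Q$. The quotient $\beta'^\perp/\beta'$ is the Kneser neighbor
\[ \{x\in H\ \vert\ (x,\ell)\in p\ZZ\}+\ZZ\,\ell/p\ .\]
It is the second cohomology of a generic fourfold $X'$. The N\'eron--Severi lattice $N'$ of $X'$ contains $N+\ZZ\,\ell/p$, so it has smaller discriminant. For a suitable $B'$, there is a Hodge isometry $\Lambda(X,0)\cong\Lambda(X',B')$ sending $\beta'$ to $\beta$. Let $\Phi$ be a lift of it.

For $\ell'\in N'$ ample, transport $e^{\ell'}$ to an element of $\Gamma$. It lies in $\Gel$ if $\ell'$ is sufficiently divisible, and then $\beta'\otimes P=(e^{\ell'}-1)^2(V\otimes P)$. So $\Phi$ maps $\beta'\otimes P$ into $\ell'^2\cdot A^2_{hom}(X')\subset P(X')$.

The isometry $\gamma$ acts trivially on $N^\vee/N$, because it extends to the unimodular lattice and fixes the complement of $N$ there. Hence
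\[ g:=e^{\ell/p}(1_U\oplus\gamma)e^{-\ell/p}=e^{(\ell-\gamma\ell)/p}(1_U\oplus\gamma)\]
lies in $\Gamma$, and $\varepsilon(g)=\varepsilon(1_U\oplus\gamma)$. As $g$ fixes $\beta'$, it has on $X'$ the shape considered in Proposition \ref{rigid}(i). The conclusion of that proposition does not involve $B'$. So by induction $g$ acts on $P(X')$ as $\pm\id$. It then acts on $\beta'\otimes P$ as $\pm\id$, and $\varepsilon(g)=\pm\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If $\rho\ge19$, then $X$ is a moduli space of stable objects on a K3 surface (cf. \cite[Proposition 4]{Ad2}). For such moduli spaces, $S_0=\QQ\,o_X$, and $S_\ast$ is split by a natural grading \cite{LZ}. When their Picard number is at least $4$, $\phi$ acts on the $i$-th piece by $(\pm1)^i$ \cite[Theorem 1.5]{LYZ}. So we assume $\rho\le18$.

We first treat a generic $X$. Let $\gamma\ne\id$ be a monodromy operator with $\gamma\vert_T=\epsilon\in\{\pm1\}$, and let $\psi\in\bir(X)$ be the map attached to $Z_\gamma$. We prove the theorem for $\psi$. The ample classes $h$ for which $q(h)/6$ is not a square are Zariski dense in $N$. For $\rho=1$ this follows from Lemma \ref{small}; for $\rho\ge2$ it can be ensured by a congruence condition. So Proposition \ref{linear} applies.

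\smallskip\noindent
{\em Step 1: the cycle $L_x$ determines $x$.} For $z\in A^4_{hom}(X)$, Proposition \ref{quad} and \eqref{parity} give
\[ \Bigl(\FF-{5\over6}\Bigr)z=(1+b')\cdot L_\ast z+{1\over12}(L^2)_\ast z\ .\]
Since $\FF^2z=z$, we obtain
\begin{equation}\label{detect} {11\over36}\,z=\Bigl(\FF+{5\over6}\Bigr)\Bigl((1+b')\cdot L_\ast z+{1\over12}(L^2)_\ast z\Bigr)\ .\end{equation}
As $(L^2)_\ast x=L_x^2$, two points with $L_x=L_y$ are rationally equivalent. (For moduli spaces of sheaves, this is the criterion of Marian--Zhao \cite{MZ}.)

\smallskip\noindent
{\em Step 2: the action on $L_x$.} By \eqref{parity}, a cycle $z\in A^4_{hom}(X)$ lies in $\ker L_\ast$ exactly when $\FF z\in A^4_{hom}(X)$. Since $1_U\oplus\gamma$ commutes with $\tau$, the operator $\psi_\ast$ preserves this kernel. By Proposition \ref{linear}(i), $A^4_{hom}(X)=P+\ker L_\ast$. Proposition \ref{onP}, applied to $\epsilon\gamma$, now gives $L_\ast\psi_\ast=\pm L_\ast$ on $A^4_{hom}(X)$.

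By the Bloch--Srinivas argument, $L\circ(Z_\gamma\mp\Delta)$ is decomposable. Its action on the transcendental part of $H^6(X)$ shows that the sign is $\epsilon$. Thus $\psi_\ast=\epsilon$ on $P$, and there is a cycle $c\in A^2(X)$ with
\begin{equation}\label{const} L_\ast\psi_\ast(x)-\epsilon L_x=2c\qquad\hbox{for all}\ x\in X\ .\end{equation}

Suppose $\epsilon=1$. Some iterate $Z_\gamma^{\circ k}$ has non-zero trace on $H^\ast(X)$, so its support meets the diagonal. By Lemma \ref{limit}(iii), there is a point with $\psi_\ast^k(x)=x$. Then \eqref{const} gives $kc=0$, and Step 1 proves (i).

Suppose $\epsilon=-1$ from now on. For $z=x-\psi(x)$, equality \eqref{const} gives $(L^2)_\ast z=2c\cdot L_\ast z$. By linearity, this holds on $\ima(1-\psi_\ast)$. So \eqref{detect} shows that $L_\ast$ is injective on $\ima(1-\psi_\ast)$. This image contains $P$, and $L_\ast P=L_\ast A^4_{hom}(X)$. Therefore
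\begin{equation}\label{image} \ima(1-\psi_\ast)=P\ .\end{equation}
As $\psi_\ast=-1$ on $P$, it follows that $\psi_\ast$ is an involution with $A^4(X)^-=P$.

\smallskip\noindent
{\em Step 3: constant cycle surfaces.} Let $O=\{x\in X\ \vert\ L_x=c\}$. By Step 1, the points of $O$ have one and the same class $o_X$, which is $\psi$-invariant by \eqref{const}. By Lemma \ref{limit}(iii), $L_y+L_z=2c$ on the support of $Z_\gamma$. So $\mathcal T\cap(X\times \vert Z_\gamma\vert)$ projects into $O$. Proposition \ref{linear}(ii) shows that
\[ I(h)\,\lambda_h\ ,\qquad\hbox{where}\ \ I(h):=\deg(Z_\gamma\cdot\Psi_h)\ ,\]
is a linear combination of classes of surfaces contained in $O$.

We claim that the quartic form $I$ on $N$ is not zero. Modulo $q(h)$, it equals $5\int(h+\gamma h)^4\equiv60(h,\gamma h)^2$. So if $I=0$, then $\gamma+\gamma^{-1}$ is a scalar on $N$, which we write as $2(k-1)$. One has $k\ge2$, because $\gamma$ preserves the positive cone. If $k>2$, then $N\otimes\mathbb R$ is a sum of two isotropic eigenspaces, and so $\rho=2$.

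Scale $h$ so that $q(h)=1$, and let $\bb_N\in\sym^2N_\QQ$ be the inverse of $q\vert_N$. To intersect with $Z_\gamma$, we substitute $\xi=h+\gamma h$, of square $2k$, and $u=-{2\over3}(k\bb_N-{4\over5}\bb)$. The term $\Delta$ contributes the trace of $\gamma$ on $H^\ast(X)$. The Fujiki relation gives
\begin{align*}
\textstyle\int\xi^4&=12k^2\ , & \textstyle\int\xi^2u&=-\tfrac43\bigl((\rho+2)k^2-20k\bigr)\ ,\\
\textstyle\int u^2&=\tfrac49\bigl(\rho(\rho+2)k^2-40\rho k+368\bigr)\ , & Z_\gamma\cdot\Delta&=\tfrac12\rho(\rho+2)k^2-23\rho k+232\ .
\end{align*}
Adding up,
\[ \tfrac34 I(h)=(\rho^2-8\rho+25)k^2+(200-44\rho)k+432\ .\]
This equals $13k^2+112k+432$ for $\rho=2$, and $4(\rho-15)^2+32$ for $k=2$. Both are positive, which proves the claim.

Thus, for a Zariski dense set of $h\in N$, the non-zero class $\lambda_h$ is a combination of surfaces in $O$. In particular $O$ contains a surface.

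Let $Y$ be any constant cycle surface; we show that it meets $O$, following the idea of \cite[Lemma 3.10]{V2}. It is Lagrangian, so the form $\int_Yxy$ on $H$ has $T$ in its kernel. If $Y$ were disjoint from $O$, this form would equal $a\,q$ on $N$, with $25a=\int_Y\bb$. But $\int_Y\bb$ is its trace $\rho a$. So $a=0$, contradicting $\int_Yh^2>0$. Hence $S_0A^4(X)=\QQ\,o_X$, which completes (ii) for $\psi$.

\smallskip\noindent
{\em Step 4: specialization.} Let $(X,\phi)$ be arbitrary, with $\rho\le18$ and $\phi\ne\id$. Put $X$ in a projective family over a curve, along which $N$ stays algebraic and whose very general fiber $X_s$ is generic with N\'eron--Severi lattice $N$. The operator $\gamma=\phi_\ast$ remains a Hodge isometry, and the above applies to $X_s$. By Lemma \ref{limit}(i),(ii), the cycle $Z_\gamma$ on $X_s\times X_s$ specializes to a cycle acting as $\phi_\ast$ on $A^4(X)$.

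Specialization is surjective on zero-cycles, and this proves (i). It maps $P(X_s)$ onto $P(X)$ by Theorem \ref{cmp}, because a uniruled divisor specializes to a sum of uniruled divisors. So in the anti-symplectic case $\phi_\ast=-1$ on $P(X)$, and \eqref{image} holds for $\phi$. The surfaces of Step 3 specialize to constant cycle surfaces with a common invariant point class, and with the same cohomology classes. So the last argument of Step 3 applies to $X$ as well.
\end{proof}

\begin{corollary} Conjecture \ref{conj} holds for all projective hyper-K\"ahler fourfolds of $K3^{[2]}$-type.
\end{corollary}

\begin{proof} In the anti-symplectic case, $S_0=\QQ\,o_X$ and $S_1=\QQ\,o_X\oplus A^4(X)^-$.
\end{proof}

\begin{remark}\label{limits} The proof does not extend as it stands to $K3^{[m]}$-type with $m\ge3$. It uses that Markman's sheaf has rank $2$, and that $M_2$ has a symplectic resolution. Moreover, part (ii) of the conjecture would then require coisotropic subvarieties of every codimension up to $m$, which we do not know how to construct. We also do not obtain constant cycle surfaces on fourfolds that have no anti-symplectic birational automorphism.
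\end{remark}

\section{Some consequences}

\subsection{The action of the whole group}

\begin{corollary} Two birational automorphisms of a fourfold $X$ have the same action on $A^4(X)$ if and only if they have the same action on $H^{2,0}(X)$. In particular, $\bir(X)$ acts on $A^4(X)$ through a finite cyclic group.
\end{corollary}

\begin{proof} One implication is Theorem \ref{main}(i), and the other is Mumford's theorem. The image of $\bir(X)$ in $GL(H^{2,0}(X))$ is finite because $X$ is projective.
\end{proof}

\subsection{A splitting of the Voisin filtration}

\begin{corollary} Let $X$ be a fourfold with an anti-symplectic birational automorphism $\phi$. The decomposition
\[ A^4(X)=\QQ\,o_X\oplus A^4(X)^-\oplus A^4_{hom}(X)^+\]
splits $S_\ast$, and it does not depend on $\phi$. The three projections are induced by the correspondences $X\times o_X$, $\ {1\over2}(\Delta-\Gamma_\phi)$ and ${1\over2}(\Delta+\Gamma_\phi)-X\times o_X$.
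\end{corollary}

\begin{proof} The splitting is Theorem \ref{main}(ii). Two choices of $\phi$ differ by a symplectic map, to which Theorem \ref{main}(i) applies.
\end{proof}

\subsection{An example}\label{ss:ex}
Let $\vartheta=(1+\sqrt5)/2$, and let $N=\ZZ[\vartheta]$ with $Q=13\cdot{\rm Norm}$. Embed $N$ primitively in the K3 lattice inside $H$, and let $X$ be any fourfold with N\'eron--Severi lattice $N$. Such fourfolds depend on $19$ moduli.

Since $\vartheta^{14}+1=13\sqrt5\,\vartheta^7$, multiplication by $\vartheta^{14}$ acts as $-1$ on $N^\vee/N$. It therefore extends to a monodromy operator that is $-1$ on $T$. All squares in $N$ are divisible by $26$, so the ample cone is the positive cone (cf. \cite{DM}). By the Torelli theorem, we get an anti-symplectic automorphism of infinite order.

The divisibility also shows that $X$ is neither a double EPW sextic nor a Fano variety of lines. The prime $13$ is inert in $\QQ(\sqrt5)$, so $N\oplus\ZZ v$ is anisotropic. Hence $X$ has no Lagrangian fibration, and it is not birational to a moduli space of twisted sheaves on a K3 surface. By Theorem \ref{main}, $X$ nevertheless contains a constant cycle surface and satisfies \eqref{maineq}.

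\end{document}
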